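\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Leave-one-out prediction intervals in linear regression:\\ a short proof of conditional validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{SL16} on the conditional coverage and the limiting length of leave-one-out prediction intervals in linear models of growing dimension. Adding the future observation to the sample turns the prediction error into one of $n+1$ exchangeable residuals. A two-line inequality then carries the limit of its conditional distribution over to the empirical distribution of the observed residuals. No leave-two-out estimators appear, and no limit theorem for pairs of residuals is needed. All three parts of the theorem are obtained, uniformly in the unknown parameters and without additional assumptions.
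\end{abstract}

\section{Introduction}

A prediction interval is often calibrated on one training sample and then used many times. What matters to its user is the coverage probability given that sample. \citet[Theorem~2.1]{SL16} showed that, for intervals built from leave-one-out residuals in a linear model, this probability tends to the nominal level, even when there are too many regressors for consistent estimation. They also found the limiting length. The purpose of this note is to prove their theorem by a simpler argument.

The difficulty is that leave-one-out residuals are dependent. The original proof deals with this pair by pair. It deletes two observations, shows that two residuals are asymptotically independent, and inserts their covariance into Chebyshev's inequality. Later work treats general stable algorithms. \citet{SL23} extend a bound of \citet{BE02}, in the tradition of \citet{RW78} and \citet{DW79}, and assume that the response has a conditional density. \citet{ALS23} develop a measure of distance between distributions, the L\'evy gauge, and dispense with the density if the interval is slightly inflated. We use none of these results.

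Our starting point is taken from \citet{BCRT21}. They compare the leave-one-out residuals with those of the sample enlarged by the future observation, and deduce \emph{marginal} coverage from the exchangeability of the latter. Exchangeability alone does not give conditional coverage \citep[cf.][]{BB23}. To obtain it for the jackknife+, \citet{LB23} add a large number $m$ of future observations and use stability under the removal of $m$ points. \citet{Amann25} studies the enlarged sample in the context of full conformal prediction, again by means of the L\'evy gauge. Our observation is that one added point and one conditional expectation are enough.

\subsection{The prediction interval and the idea of the proof}

Let $w_i=(y_i,x_i')'$, $i=0,\dots,n$, be i.i.d.\ observations from a linear model with $p_n$ regressors and parameter $\theta\in\Theta_n$, as specified in Section~\ref{sec:main}. The training sample $(Y,X)$ consists of $w_1,\dots,w_n$, and $y_0$ is to be predicted from $x_0$. Write $\hat\beta=\hat\beta_n(w_1,\dots,w_n)$ for an estimator of the regression coefficients. Let $\hat\beta_{(i)}$ be its version for $n-1$ observations, applied to the training sample without $w_i$, and put $\tilde u_i=y_i-x_i'\hat\beta_{(i)}$. For $\gamma\in(0,1)$, let $\tilde q_{n,\gamma}$ be any empirical $\gamma$-quantile of $\tilde u_1,\dots,\tilde u_n$. Estimators and quantiles are understood to be measurable. Given $\alpha\in(0,1)$, the interval under study is
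\begin{equation}\label{eq:PI}
PI_\alpha=\big[x_0'\hat\beta+\tilde q_{n,\alpha/2},\;x_0'\hat\beta+\tilde q_{n,1-\alpha/2}\big],
\end{equation}
and the property to be shown is
\begin{equation}\label{eq:valid}
\sup_{\theta\in\Theta_n}\E_\theta\Big|\P_\theta\big(y_0\in PI_\alpha\,\big|\,Y,X\big)-(1-\alpha)\Big|\xrightarrow[n\to\infty]{}0.
\end{equation}

The idea is as follows. Form the leave-one-out residuals of the enlarged sample $w_0,\dots,w_n$. They are exchangeable, and the one with index $0$ is the prediction error. Let $\xi_i$ be the indicator that the $i$-th of them falls below a given level, minus the limiting probability of that event. By exchangeability, the average $\bar\xi$ of $\xi_0,\dots,\xi_n$ satisfies
\[
\E[\bar\xi^{\,2}]=\E[\xi_0\bar\xi\,].
\]
For a stable estimator, $\bar\xi$ hardly changes when $w_0$ is removed, so it is nearly a function of the training sample. By the central limit theorem, $\xi_0$ is nearly centered given the training sample. Hence the right-hand side is small, and so is $\bar\xi$. This is the law of large numbers that is needed for the residuals.

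Section~\ref{sec:main} contains the model and the theorem. Section~\ref{sec:assumptions} records where each assumption enters, and Section~\ref{sec:conclusion} compares the argument with the original one. The complete proof is in Appendix~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

We work in the setting of \citet{SL16}. Let $(v_{ij})$, $(l_i)$ and $(u_i)$, for $i\ge0$ and $j\ge1$, be three independent families of i.i.d.\ real random variables on one probability space. Assume that $\E[v_{01}]=0$, $\E[v_{01}^2]=\E[l_0^2]=1$, $\E[v_{01}^4]<\infty$ and $|l_0|\ge c>0$. The law of $u_0$ is arbitrary. The observations are
\[
x_i=l_i\Sigma^{1/2}(v_{i1},\dots,v_{ip_n})',\qquad y_i=x_i'\beta+\sigma u_i,\qquad i=0,\dots,n.
\]
The parameter space $\Theta_n$ consists of all $\theta=(\beta,\sigma,\Sigma)$ with $\beta\in\R^{p_n}$, $\sigma>0$ and $\Sigma$ a symmetric positive definite $p_n\times p_n$ matrix. By $\Sigma^{1/2}$ we mean the symmetric positive definite root.

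We say that $Z_n\to z$ \emph{uniformly in probability} if $\sup_{\theta\in\Theta_n}\P_\theta(|Z_n-z|>\eps)\to0$ for every $\eps>0$. The conditions on the estimator are these.

\begin{itemize}
\item[\textbf{(C1)}]
\begin{itemize}
\item[(a)] For each $n$, the function $\hat\beta_n$ is invariant under permutations of its $n$ arguments.
\item[(b)] $\|\Sigma^{1/2}(\hat\beta-\beta)/\sigma\|_2\to\tau$ uniformly in probability, for some $\tau\in[0,\infty)$.
\item[(c)] $\|\Sigma^{1/2}(\hat\beta-\hat\beta_{(1)})/\sigma\|_2\to0$ uniformly in probability.
\end{itemize}
\item[\textbf{(C2)}] $\|\Sigma^{1/2}(\hat\beta-\beta)/\sigma\|_{2+\delta}\to0$ uniformly in probability, for some $\delta\in(0,2]$.
\end{itemize}

Let $F$ be the distribution function of $u_0+\tau l_0N$, where $N$ is standard normal and independent of $(l_0,u_0)$. \citet{SL16} attribute the idea of this limit law to \citet{EK13}.

\begin{theorem}[\citealp{SL16}]\label{thm:main}
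Suppose that (C1) holds.
\begin{itemize}
\item[(i)] Let $\tau>0$ and $p_n\to\infty$. If (C2) holds, or if the $v_{ij}$ are standard normal, then \eqref{eq:valid} holds.
\item[(ii)] Let $\tau=0$. If the distribution function of $u_0$ is continuous and strictly increasing, then \eqref{eq:valid} holds.
\item[(iii)] Under the hypotheses of (i) or of (ii), the scaled length of the interval \eqref{eq:PI} satisfies
\[
(\tilde q_{n,1-\alpha/2}-\tilde q_{n,\alpha/2})/\sigma\;\longrightarrow\;F^{-1}(1-\alpha/2)-F^{-1}(\alpha/2)
\]
uniformly in probability.
\end{itemize}
\end{theorem}

The interval is not inflated, and the errors need not have a density: they may be discrete in (i) and singular in (ii). The theorem is therefore not a special case of the exact coverage statements in \citet{SL23} and \citet{ALS23}.

\section{The role of the assumptions}\label{sec:assumptions}

\subsection{Assumptions on the estimator}

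Each condition has one task. Symmetry, (C1)(a), makes the residuals of the enlarged sample exchangeable. Stability, (C1)(c), makes them close to the observed residuals. Conditions (C1)(b) and (C2) identify the limit law of the prediction error.

Every auxiliary fit in our proof uses exactly $n$ observations, so the conditions apply to it as they stand. The original proof also uses them for smaller samples of the same dimension $p_n$, in order to control a fit on $n-2$ observations. That reading is harmless for the usual estimators. Taken literally, however, (C1) and (C2) say nothing about this fit if $p_n$ is strictly increasing. The question does not arise here.

\subsection{Assumptions on the model}

We have kept the original hypotheses in Theorem~\ref{thm:main}, but the proof needs less. It uses neither $p_n\to\infty$ nor the fourth moment of $v_{01}$, and $|l_0|\ge c$ can be replaced by $\P(l_0=0)=0$. In case (ii), strict monotonicity is used only for the length, so continuity of the error distribution suffices for \eqref{eq:valid}.

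\section{Concluding remarks}\label{sec:conclusion}

Two ingredients are shared with \citet{SL16}: a central limit theorem for the prediction error, and the passage from distribution functions to quantiles. The simplification lies in the step between them. The original proof establishes a central limit theorem uniformly over three families of coefficient vectors, and applies it to fits on $n$, $n-1$ and $n-2$ observations. From this it derives the limit law of one residual, then that of two, and then a covariance bound. Here the ordinary central limit theorem is applied to the full fit only, and the rest is done by Lemma~\ref{lemma:transfer} and one use of stability.

That step does not depend on linearity. Nor does it depend on the existence of a limit law: Remark~\ref{rem:general} shows that the same lemma gives a finite sample bound of the kind on which the later literature rests.

\appendix

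\section{Proofs of main results}\label{sec:proofs}

For $i=0,\dots,n$, let $\hat\beta^{[i]}$ be the function $\hat\beta_n$ evaluated at the $n$ observations that remain when $w_i$ is deleted from $(w_0,w_1,\dots,w_n)$, and put
\[
R_i=(y_i-x_i'\hat\beta^{[i]})/\sigma .
\]
Then $\hat\beta^{[0]}=\hat\beta$, and $R_0$ is the scaled prediction error. By (C1)(a), permuting $w_0,\dots,w_n$ permutes $R_0,\dots,R_n$ in the same way, so these variables are exchangeable. Define
\[
G_n(t)=\P(R_0\le t\mid Y,X),\qquad H_n(t)=\frac1n\sum_{i=1}^n\ind{\tilde u_i/\sigma\le t}.
\]

\subsection{Proof of Theorem~\ref{thm:main}}

A supremum over $\Theta_n$ tends to zero if the quantity in question tends to zero along every sequence $\theta_n\in\Theta_n$. We fix such a sequence and omit it from the notation. The function $F$ is continuous and strictly increasing. This is assumed if $\tau=0$. If $\tau>0$, it follows from $F(t)=\E\,\Phi\big((t-u_0)/(\tau|l_0|)\big)$, where $\Phi$ is the standard normal distribution function. We will show that, for each $t\in\R$,
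\begin{enumerate}
\item $G_n(t)\to F(t)$ in probability,
\item $H_n(t)\to F(t)$ in probability.
\end{enumerate}

These two steps imply the theorem. Indeed, let $\gamma\in(0,1)$ and $Q_\gamma=\tilde q_{n,\gamma}/\sigma$, so that $H_n(Q_\gamma-)\le\gamma\le H_n(Q_\gamma)$. For small $\eps>0$, choose $s$ and $t$ with $F(s)=\gamma-\eps$ and $F(t)=\gamma+\eps$. By step~2, $H_n(s)<\gamma<H_n(t)$ with probability tending to one. On that event,
\[
s<Q_\gamma\le t,\qquad\text{and hence}\qquad G_n(s)\le G_n(Q_\gamma-)\le G_n(Q_\gamma)\le G_n(t).
\]
By step~1, the outer terms tend to $\gamma-\eps$ and $\gamma+\eps$. Since $\eps$ is arbitrary, both inner terms tend to $\gamma$ in probability. Therefore
\[
\P(y_0\in PI_\alpha\mid Y,X)=G_n(Q_{1-\alpha/2})-G_n(Q_{\alpha/2}-)\longrightarrow1-\alpha
\]
in probability and, by boundedness, in mean. This gives (i) and (ii). As $\eps\to0$, both $s$ and $t$ tend to $F^{-1}(\gamma)$. So $Q_\gamma\to F^{-1}(\gamma)$ in probability, which gives (iii).

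Step~2 will be deduced from step~1 by the following inequality, proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lemma:transfer}
Let $\xi_0,\dots,\xi_n$ be exchangeable random variables with values in $[-1,1]$ and with average $\bar\xi$. If $A$ is a $[-1,1]$-valued measurable function of a random element $T$, then
\[
\E[\bar\xi^{\,2}]\le\E\big|\E[\xi_0\mid T]\big|+\E|\bar\xi-A|.
\]
\end{lemma}

\subsubsection{The conditional law of the prediction error}

Put $v=(v_{01},\dots,v_{0p_n})'$ and $b_n=\Sigma^{1/2}(\beta-\hat\beta)/\sigma$. Then $R_0=u_0+l_0b_n'v$, and $(u_0,l_0,v)$ is independent of $(Y,X)$. Thus $G_n(t)=g_n(b_n)$, where $g_n(a)=\P(u_0+l_0a'v\le t)$.

Every subsequence has a further subsequence along which, almost surely, $\|b_n\|_2\to\tau$ and, if (C2) is assumed, $\|b_n\|_{2+\delta}\to0$. It therefore suffices to show that $g_n(a_n)\to F(t)$ along any subsequence of non-random vectors $a_n$ with these properties.

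For such vectors, $a_n'v\to\tau N$ in distribution. This is clear if $\tau=0$ or if $v$ is Gaussian, because $a_n'v$ has mean zero and variance $\|a_n\|_2^2$. Otherwise (C2) holds and, for every $\eps>0$, dominated convergence gives
\[
\sum_{j=1}^{p_n}\E\big[(a_{nj}v_{0j})^2\,\ind{|a_{nj}v_{0j}|>\eps}\big]
\le\|a_n\|_2^2\;\E\big[v_{01}^2\,\ind{\|a_n\|_{2+\delta}|v_{01}|>\eps}\big]\longrightarrow0.
\]
This is Lindeberg's condition, under which sums of independent centered variables with total variance tending to $\tau^2>0$ converge in distribution to $\tau N$ \citep[Theorem~27.2]{Bill95}. Since $v$ is independent of $(l_0,u_0)$, it follows that $u_0+l_0a_n'v\to u_0+\tau l_0N$ in distribution. As $F$ is continuous, step~1 is proved. Taking expectations in step~1 also shows that the law of $R_0$ converges weakly to $F$.

\subsubsection{The empirical law of the leave-one-out residuals}

Let $\xi_i=\ind{R_i\le t}-F(t)$, $A=H_n(t)-F(t)$ and $T=(Y,X)$. Lemma~\ref{lemma:transfer} gives
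\[
\E[\bar\xi^{\,2}]\le\E|G_n(t)-F(t)|+\E|\bar\xi-A|,
\]
and the first term on the right tends to zero by step~1. It remains to show that the second does too, for then $\bar\xi$, and with it $A$, tends to zero in mean.

For $i\ge1$, deleting the first observation $w_0$ from the sample behind $\hat\beta^{[i]}$ leaves the sample behind $\hat\beta_{(i)}$, and $w_i$ belongs to neither. Since the observations are i.i.d., the pair $(R_i,\tilde u_i/\sigma)$ thus has the same law as $(R_0,R_0+D)$, where $D=x_0'(\hat\beta-\hat\beta_{(1)})/\sigma$. Omitting the index $0$ from the average $\bar\xi$ changes it by at most $1/(n+1)$. Moreover, $\ind{R_0\le t}$ and $\ind{R_0+D\le t}$ can differ only if $|R_0-t|\le|D|$. Hence
\begin{equation}\label{eq:close}
\E|\bar\xi-A|\le\frac1{n+1}+\P\big(|R_0-t|\le|D|\big).
\end{equation}
By (C1)(c), $\E[D^2\mid Y,X]=\|\Sigma^{1/2}(\hat\beta-\hat\beta_{(1)})/\sigma\|_2^2\to0$ in probability. So, for every $\eps>0$,
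\[
\P(|D|>\eps)\le\E\min\{1,\eps^{-2}\E[D^2\mid Y,X]\}\longrightarrow0.
\]
The upper limit of the right-hand side of \eqref{eq:close} is therefore at most $F(t+\eps)-F(t-\eps)$, which is arbitrarily small. This proves step~2 and the theorem.\qed

\subsection{Auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lemma:transfer}]
By exchangeability, $\E[\xi_i\bar\xi\,]$ does not depend on $i$. Averaging over $i$ gives
\[
\E[\bar\xi^{\,2}]=\E[\xi_0\bar\xi\,]=\E\big[\E[\xi_0\mid T]\,A\big]+\E[\xi_0(\bar\xi-A)].
\]
Now use $|A|\le1$ in the first term and $|\xi_0|\le1$ in the second.
\end{proof}

The first equality above is a standard property of exchangeable variables. Relabeling observations inside a second moment is also the method behind the classical bounds of \citet{RW78}, \citet{DW79} and \citet{BE02}. The following remark, which is not needed for Theorem~\ref{thm:main}, recovers a bound of their type.

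\begin{remark}\label{rem:general}
Of the conditions on the estimator, assume only (C1)(a). Fix $t$ and put $\Delta=\P(|R_0-t|\le|D|)$. For non-random $b$, let $h(b)=\P(y_0-x_0'b\le\sigma t)$. Apply Lemma~\ref{lemma:transfer} to $\xi_i=\ind{R_i\le t}-h(\hat\beta^{[i]})$ and $A=H_n(t)-G_n(t)$, noting that now $\E[\xi_0\mid Y,X]=0$. For $i\ge1$, both $(\hat\beta^{[i]},\hat\beta_{(i)})$ and $(\hat\beta,\hat\beta_{(i)})$ have the law of $(\hat\beta,\hat\beta_{(1)})$. Thus $\E|h(\hat\beta^{[i]})-G_n(t)|\le2\,\E|h(\hat\beta)-h(\hat\beta_{(1)})|\le2\Delta$. Together with the argument for \eqref{eq:close}, this gives $\E|\bar\xi-A|\le\eta$, where $\eta=3\Delta+1/(n+1)$. The lemma yields $\E[\bar\xi^{\,2}]\le\eta$, and so
\[
\E|H_n(t)-G_n(t)|\le\eta+\sqrt\eta .
\]
\end{remark}

\end{document}
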